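\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\Z{\mathbb{Z}}
\def\vd{\mathbf{d}}
\def\vh{\mathbf{h}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Character Sums Below the Burgess Range]
{Character Sums Below the Burgess Range for Almost All Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11L40, 11N25, 11A07}
\keywords{Short character sums, Burgess bound, van der Corput differencing,
products in residue classes}

\begin{abstract}
We show that for all but $O(\eta^{\kappa}Q)$ moduli $q\in[Q,2Q]$, where
$\kappa=0.2228\ldots$, every nonprincipal character modulo $q$ has
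power-saving cancellation on every interval of length $q^{1/4-\eta}$,
wherever the interval is placed. Thus the Burgess barrier can be passed for
almost all moduli. This follows from a new bound for individual moduli, which
needs only a few small prime factors and allows the others to be large.
We also give applications to mixed sums and to products of integers from
short intervals.
\end{abstract}

\maketitle

\section{Introduction}

For a nonprincipal Dirichlet character $\chi$ modulo $q$ and real numbers $M$
and $N\ge1$, we write
$$
S_\chi(M,N)=\sum_{M<n\le M+N}\chi(n).
$$
By a theorem of Burgess~\cite{Burg1,Burg2}, if $q$ is cube-free then the trivial
bound on this sum can be improved by a power of $q$, uniformly in $M$, as soon as
$N\ge q^{1/4+\varepsilon}$. It is a long-standing problem to lower the
exponent $1/4$. We refer to~\cite{Chu} for a recent account, and to~\cite{KPT}
for a recent refinement of the Burgess bound, which concerns its logarithmic
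factor.

Shorter sums can be estimated for special moduli. The $q$-analogue of the van der
Corput method, due to Heath-Brown~\cite{HB} and Graham and
Ringrose~\cite{GrRi}, see also~\cite[Theorem~12.13]{IwKow}, applies to a
square-free $q$ with largest prime factors $P_1>P_2$ in the range
\begin{equation}
\label{eq:GR}
N\ge \max\{P_1^{1/2},P_2\}\,q^{\varepsilon}.
\end{equation}
Chang~\cite{Chang} has combined this method with that of Postnikov for moduli
divisible by high powers. However, integers with a large square-full
divisor have density zero, and~\eqref{eq:GR} gives nothing below $q^{1/4}$
when $P_1>q^{1/2}$. So these results pass the Burgess barrier only on a set of
moduli of upper density at most $1-\log 2=0.306\ldots$\,.

The case $M=0$ is of a different nature, as it is governed by the zeros of
$L(s,\chi)$. In particular, the zero-free half-plane recently announced
in~\cite{OAI} gives cancellation in $S_\chi(0,N)$ for $N\ge q^\varepsilon$.
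We know of no way to go below $q^{1/4}$ for arbitrary $M$ by means of
information about zeros, even under the Generalised Riemann Hypothesis, and we
use no such information.

Here we pass the Burgess barrier for almost all moduli, simultaneously for all
characters and all intervals. Let $\kappa=0.2228\ldots$ be the unique root in
$(0,1)$ of the equation
\begin{equation}
\label{eq:kappa}
\int_0^{1/2}\frac{du}{u^{\kappa}(1-u)}=1.
\end{equation}

\begin{theorem}
\label{thm:aa}
Let $Q\ge3$ and $0<\eta<1/4$. For all but $O(\eta^\kappa Q)$ integers
$q\in[Q,2Q]$, the bound
$$
S_\chi(M,N)\ll Nq^{-\eta^2/256}(\log q)^5
$$
holds for every nonprincipal character $\chi$ modulo $q$, every $M$ and every
$N\ge q^{1/4-\eta}$. Both implied constants are absolute.
\end{theorem}

Note that $\eta$ may tend to zero with $Q$. For example, taking
$\eta=(\log Q)^{-9/20}$, we see that for all but $O(Q(\log Q)^{-1/10})$ moduli
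$q\in[Q,2Q]$ we have $S_\chi(M,N)=o(N)$ whenever
$N\ge q^{1/4}\exp(-\sqrt{\log q})$.

In the proof of Theorem~\ref{thm:aa} the character sums are not averaged over
$q$. The exceptional set is described in terms of prime factorisations,
and for each remaining modulus we apply the following estimate. As usual,
$\omega(q)$ denotes the number of distinct prime factors of $q$.

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $q=q_0d_1\cdots d_k$, where $d_1,\ldots,d_k\le D$ are positive
integers and $q_0>1$ is cube-free and relatively prime to $d_1\cdots d_k$.
Let $\chi=\xi\psi$, where $\xi$ is a primitive character modulo $q_0$ and
$\psi$ is any character modulo $d_1\cdots d_k$. If $0<\varepsilon\le1/3$ and
\begin{equation}
\label{eq:range}
N\ge\max\{D,\,D^{1/2}q_0^{1/4}\}\,q_0^{\varepsilon},
\end{equation}
then for every $M$ we have
$$
S_\chi(M,N)\ll Nq_0^{-\varepsilon^2/2^{k+3}}\,3^{\omega(q_0)}\log q_0,
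$$
where the implied constant depends only on $k$.
\end{theorem}

The integers $d_1,\ldots,d_k$ need not be pairwise relatively prime. The point of
Theorem~\ref{thm:main} is that they are all removed from the modulus at the
cost of the single factor $D^{1/2}$, whereas in the Burgess bound they cost
$(d_1\cdots d_k)^{1/4}$. We therefore gain once $d_1\cdots d_k$ is somewhat
larger than $D^2$. For instance, three small prime factors of about the same
size suffice. For moduli $q=q_0d^k$ with a square-free $q_0$, the
condition~\eqref{eq:range} with $D=d$ also relaxes the condition
$N>dq_0^{1/4+\varepsilon}$ of Chang~\cite[Theorem~2]{Chang}, which is the
closest earlier result known to us.

In particular, Theorem~\ref{thm:main} gives the following.

\begin{cor}
\label{cor:smooth}
For any $\varepsilon>0$ there is $\delta>0$ with the following property.
Let $q=q_0m$, where $\gcd(q_0,m)=1$, $q_0\ge q^\varepsilon$ is cube-free, and
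$m$ has no prime factor exceeding $y\ge1$. Then for every primitive character
$\chi$ modulo $q$, every $M$ and every
$$
N\ge\max\{y,\,y^{1/2}q_0^{1/4}\}\,q^{\varepsilon}
$$
we have $S_\chi(M,N)\ll Nq^{-\delta}$, where the implied constant depends only
on $\varepsilon$.
\end{cor}

Taking $q_0=P_1\ge q^\varepsilon$ and $y=P_2$, we can replace the term
$P_1^{1/2}$ in~\eqref{eq:GR} with $P_1^{1/4}P_2^{1/2}$. For example, if
$P_1=q^{1/2+o(1)}$ and $P_2=q^{o(1)}$, then both the Burgess bound
and~\eqref{eq:GR} require $N\ge q^{1/4+\varepsilon}$, while
Corollary~\ref{cor:smooth} requires only $N\ge q^{1/8+\varepsilon}$.

We stress that our results give nothing new for prime moduli, for which the
problem remains open.

The proof of Theorem~\ref{thm:main} combines the differencing
of~\cite{GrRi,HB} with the method of Burgess, in the form based on shifts by
products, see~\cite{FrIw} and~\cite[Section~12.4]{IwKow}. Differencing with
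steps divisible by $d_1,\ldots,d_k$ eliminates $\psi$, but leaves a product of
$2^k$ translates of $\xi$. This product is not multiplicative, so the Burgess
method does not apply to it. We overcome this by giving all the steps a common
factor $a$, which is also the multiplier in the Burgess shift. The product then
depends on $n$ and $a$ only through the ratio $n/a$ modulo $q_0$. This ratio
takes about $N^2/D$ values, and the Weil bound becomes effective when their
number exceeds $q_0^{1/2}$.

\section{Preparations}

\subsection{Notation}

The symbols $O$, $\ll$ and $\gg$ have their standard meaning. Unless stated
otherwise, the constants they imply depend at most on $k$. The letters $p$ and
$\ell$ denote primes, and $\tau$, $\mu$ and $\varphi$ are the divisor, M\"obius
and Euler functions. We write $\E$ for the average over a finite set and $\cC$
for complex conjugation.

For a positive integer $H$ we put $\cH=\{1,\ldots,H\}^k$. Given
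$\vh,\vh'\in\cH$ and $I\subseteq\{1,\ldots,k\}$, we denote by $\vh^I$ the vector
whose $i$th coordinate is $h_i'$ if $i\in I$ and $h_i$ otherwise. We also write
$\vd\cdot\vh=d_1h_1+\cdots+d_kh_k$.

In Subsections~\ref{sec:diff} to~\ref{sec:ratios}, the integers
$q_0,d_1,\ldots,d_k$ and the characters $\xi,\psi$ are as in
Theorem~\ref{thm:main}, and we set
$$
K=2^k,\qquad W=(K+1)^{\omega(q_0)},\qquad
\gamma(z)=\prod_{p\mid\gcd(z,q_0)}p\quad(z\in\Z).
$$
Clearly $\gamma(z_1z_2)\le\gamma(z_1)\gamma(z_2)$.

\subsection{Differencing}
\label{sec:diff}

We start with the well-known box norm inequality, see for
example~\cite[Appendix~B]{GrTao}. We say that a function on $\cH$ {\it splits\/}
if it is a product $u_1\cdots u_k$, where $|u_i|\le1$ and $u_i$ does not depend
on the $i$th variable. A product of functions which split also splits.

\begin{lemma}
\label{lem:box}
If $u$ splits, then for any complex-valued function $F$ on $\cH$ we have
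$$
\left|\E_{\vh\in\cH}F(\vh)u(\vh)\right|^{2^k}
\le\E_{\vh,\vh'\in\cH}\ \prod_{I\subseteq\{1,\ldots,k\}}\cC^{\#I}F(\vh^I).
$$
\end{lemma}

\begin{proof}
For $k=1$ the function $u$ is constant and the claim is obvious. For $k\ge2$ we
write $\vh=(\mathbf v,h_k)$. As $u_k$ depends only on $\mathbf v$, the Cauchy
inequality bounds $|\E Fu|^2$ by
$$
\E_{h_k,h_k'}\left|\E_{\mathbf v}F(\mathbf v,h_k)\overline{F(\mathbf v,h_k')}
\prod_{i<k}u_i(\mathbf v,h_k)\overline{u_i(\mathbf v,h_k')}\right|.
$$
We raise this to the power $2^{k-1}$, use the H\"older inequality, and apply the
inductive hypothesis to the average over $\mathbf v$.
\end{proof}

\begin{lemma}
\label{lem:split}
For any integers $n$ and $a$, the function $\vh\mapsto\psi(n+a\,\vd\cdot\vh)$
splits.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem it is enough to treat a character $\psi_p$
modulo a prime power $p^e$ exactly dividing $d_1\cdots d_k$. Let
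$J=\{i:\ p\mid d_i\}$, which is not empty. The polynomial
$$
\prod_{\substack{I\subseteq J\\ \#(J\setminus I)\text{ even}}}
\Bigl(X+\sum_{i\in I}T_i\Bigr)-
\prod_{\substack{I\subseteq J\\ \#(J\setminus I)\text{ odd}}}
\Bigl(X+\sum_{i\in I}T_i\Bigr)
$$
vanishes when any one of the variables $T_i$ is zero. Hence it is divisible by
$\prod_{i\in J}T_i$ over $\Z$. We substitute
$$
X=x=n+a\sum_{i\notin J}d_ih_i\mand T_i=ad_ih_i\quad(i\in J).
$$
Since $p^e\mid\prod_{i\in J}d_i$, the two products become congruent modulo
$p^e$. If $p\nmid x$, then none of their factors is divisible by $p$, and so
$$
\psi_p(n+a\,\vd\cdot\vh)=\prod_{I\subsetneq J}
\cC^{\#(J\setminus I)+1}\psi_p\Bigl(x+a\sum_{i\in I}d_ih_i\Bigr).
$$
This identity also holds if $p\mid x$, as both sides then vanish. The factor
corresponding to $I$ does not depend on $h_i$ for $i\in J\setminus I$, which
gives the result.
\end{proof}

Next we show that for most choices of the steps, the translate $\vd\cdot\vh$
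differs from all the others modulo nearly every prime divisor of $q_0$.

\begin{lemma}
\label{lem:degen}
The proportion of pairs $(\vh,\vh')\in\cH^2$ for which
$$
G(\vh,\vh')=\gamma\Bigl(\prod_{I\ne\emptyset}(\vd\cdot\vh^I-\vd\cdot\vh)\Bigr)
$$
exceeds $H$ is at most $KW/H$.
\end{lemma}

\begin{proof}
Fix $\vh$. If $G(\vh,\vh')>H$, then there are pairwise relatively prime
square-free divisors $m_I$ of $q_0$, indexed by the nonempty sets $I$, with
\begin{equation}
\label{eq:mI}
\prod_{I\ne\emptyset}m_I>H\mand
\sum_{i\in I}d_i(h_i'-h_i)\equiv0\pmod{m_I}.
\end{equation}
There are at most $K^{\omega(q_0)}\le W$ possible systems $(m_I)$. Fix one of
them, and let $m_i$ be the product of the $m_I$ with $\max I=i$. Since
$\gcd(d_i,q_0)=1$, once $h_1',\ldots,h_{i-1}'$ are chosen, the congruences
in~\eqref{eq:mI} determine $h_i'$ modulo $m_i$. As $m_1\cdots m_k>H$, the
proportion of $\vh'\in\cH$ satisfying~\eqref{eq:mI} is at most
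$$
\prod_{i=1}^k\left(\frac1{m_i}+\frac1H\right)
\le\prod_{i=1}^k\frac{2}{\min\{m_i,H\}}\le\frac KH .
$$
Summing over the systems $(m_I)$ completes the proof.
\end{proof}

\subsection{Complete character sums}

We use the Weil bound in the following form, see~\cite[Theorem~11.23]{IwKow}.
Suppose that a character modulo $p$ has order $d>1$, and that a monic polynomial
$f$ over $\mathbb F_p$ has at most $n$ distinct roots and is not a $d$th power.
Then the sum of the character over the values $f(x)$, $x\in\mathbb F_p$, is at
most $(n-1)p^{1/2}$ in absolute value.

The extension to cube-free moduli is essentially due to Burgess~\cite{Burg2}.
We give the proof since we need the dependence on $n$.

\begin{lemma}
\label{lem:Weil}
For any $n\ge2$, integers $c_1,\ldots,c_n$ and
$\xi_1,\ldots,\xi_n\in\{\xi,\overline\xi\}$ we have
$$
\left|\sum_{x\bmod q_0}\ \prod_{j=1}^n\xi_j(x+c_j)\right|
\le n^{\omega(q_0)}q_0^{1/2}\,\gamma\Bigl(\prod_{j=2}^n(c_j-c_1)\Bigr).
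$$
\end{lemma}

\begin{proof}
Both sides factor over the prime powers exactly dividing $q_0$, so we may assume
that $q_0=p$ or $q_0=p^2$. If $p\mid c_j-c_1$ for some $j\ge2$, the bound is
trivial. Suppose that this is not so.

If $q_0=p$ and $\xi$ has order $d$, then the summand is $\xi(f(x))$, where
$f(X)=\prod_j(X+c_j)^{e_j}$ with $e_j\in\{1,d-1\}$. The root $-c_1$ has
multiplicity $e_1$, so $f$ is not a $d$th power and the Weil bound applies.

If $q_0=p^2$, then $\xi(1+pz)=\exp(2\pi i\lambda z/p)$ for an integer $\lambda$,
and $p\nmid\lambda$ as $\xi$ is primitive. We write $x=u+pv$ with $0\le u,v<p$.
The sum over $v$ vanishes unless $p\nmid\prod_j(u+c_j)$ and
$$
\sum_{j=1}^n\pm\prod_{i\ne j}(u+c_i)\equiv0\pmod p,
$$
with signs determined by $\xi_1,\ldots,\xi_n$. The polynomial on the left has
degree less than $n$ and does not vanish at $-c_1$. So fewer than $n$ values of
$u$ contribute, each of them at most $p$.
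\end{proof}

We now obtain a mean-value estimate of Burgess type for a product of translates
of $\xi$. The translates may be much longer than the range of summation, and we
need a bound which does not depend on their size.

\begin{lemma}
\label{lem:moment}
Let $t_1,\ldots,t_K$ be integers, let $\xi_1,\ldots,\xi_K\in\{\xi,\overline\xi\}$,
and put
$$
g(x)=\prod_{j=1}^K\xi_j(x+t_j)\mand G=\gamma\Bigl(\prod_{j=2}^K(t_j-t_1)\Bigr).
$$
Then for any positive integers $B$ and $r$ we have
$$
\sum_{x\bmod q_0}\left|\frac1B\sum_{b=1}^Bg(x+b)\right|^{2r}
\le(8rW^2)^{2r}\left(q_0B^{-r}+q_0^{1/2}G\right).
$$
\end{lemma}

\begin{proof}
Let $R(z)=\prod_{j=1}^K(z+t_j-t_1)$, and let $\cE$ be the set of integers $z$
with $|z|<B$ and
$$
\max\{\gamma(R(z)),\gamma(R(-z))\}>B .
$$
Modulo a square-free $m\mid q_0$ the polynomial $R$ has at most $K^{\omega(m)}$
roots, and the sum of $K^{\omega(m)}$ over all such $m$ is $W$. A residue class
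modulo $m$ has at most $2$ elements in $(-B,B)$ if $m>B$, and at most $3B/m$
elements if $m\le B$. Classifying $z$ by the value $m=\gamma(R(z))$, we derive
\begin{equation}
\label{eq:E}
\#\cE\le4W\mand\sum_{|z|<B,\ z\notin\cE}\gamma(R(z))\le3BW .
\end{equation}

Expanding the power, we see that the sum in the lemma is at most
$B^{-2r}\sum_{\mathbf b}|T(\mathbf b)|$, where $\mathbf b$ runs through
$\{1,\ldots,B\}^{2r}$ and
$$
T(\mathbf b)=\sum_{x\bmod q_0}\ \prod_{i=1}^{2r}\cC^ig(x+b_i).
$$
With each $\mathbf b$ we associate the graph on $\{1,\ldots,2r\}$ in which
distinct vertices $i$ and $j$ are joined if $b_j-b_i\in\cE$.

If the graph has no isolated vertex, then it has a spanning forest consisting of
at most $r$ rooted trees. There are at most $(2r)^{2r}$ such forests. Given the
forest, there are at most $B^r$ choices for the values $b_i$ at the roots, and
then at most $4W$ choices at each further vertex. Since $|T(\mathbf b)|\le q_0$,
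these vectors contribute at most $(8rW)^{2r}B^rq_0$ to
$\sum_{\mathbf b}|T(\mathbf b)|$.

Now suppose that the vertex $i$ is isolated. By Lemma~\ref{lem:Weil} with
$n=2rK$ and $c_1=b_i+t_1$,
$$
|T(\mathbf b)|\le(2rK)^{\omega(q_0)}q_0^{1/2}G\prod_{j\ne i}\gamma(R(b_j-b_i)).
$$
Here $(2rK)^{\omega(q_0)}\le W^{2r}$, because $2rK\le(K+1)^{2r}$. Summing over
the $b_j$ with $j\ne i$ by means of~\eqref{eq:E}, and then over $b_i$ and $i$, we
find that these vectors contribute at most
$$
2rB(3BW)^{2r-1}W^{2r}q_0^{1/2}G\le(8rW^2)^{2r}B^{2r}q_0^{1/2}G .
$$
Adding the two contributions gives the result.
\end{proof}

\subsection{Ratios in residue classes}
\label{sec:ratios}

The following count is a standard ingredient of the Burgess method.

\begin{lemma}
\label{lem:ratios}
Let $\cI$ be a set of $N$ consecutive integers, let $1\le A\le N$, and let $\cA$
be a set of primes in $(A/2,A]$ which do not divide $q_0$. Then the congruence
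$$
n_1a_2\equiv n_2a_1\pmod{q_0},\qquad n_1,n_2\in\cI,\quad a_1,a_2\in\cA,
$$
has $O\bigl(N\#\cA+(N\#\cA)^2/q_0\bigr)$ solutions.
\end{lemma}

\begin{proof}
There are at most $N(N/q_0+1)\#\cA$ solutions with $a_1=a_2$. For fixed
$a_1\ne a_2$, the integer $n_1a_2-n_2a_1$ is a multiple of $q_0$ lying in an
interval of length $2AN$, so it takes at most $2AN/q_0+1$ values. Each value
determines $n_1$ modulo $a_1$, and hence arises from at most $3N/A$ pairs
$(n_1,n_2)$. It remains to sum over $a_1$ and $a_2$, noting that $\#\cA\le A$.
\end{proof}

\subsection{Factorisations of almost all integers}

A square-free integer is called {\it lexicographic\/} if each of its prime
factors exceeds the product of the smaller ones. These integers have been counted
by Stef and Tenenbaum~\cite{StTen}, in whose work the constant $\kappa$ already
appears. We need an upper bound for a variant of this set, which we prove
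directly.

For $Z\ge2$, let $\cM$ be the set of products $m=\ell_1\cdots\ell_s$ of $s\ge0$
primes such that
$$
Z<\ell_1<\cdots<\ell_s\mand \ell_1\cdots\ell_{j-1}<Z\ell_j\quad(1\le j\le s).
$$

\begin{lemma}
\label{lem:lex}
For $X\ge Z\ge 2$ we have
$$
\sum_{m\in\cM,\ m\le X}\frac1m\ll\left(\frac{\log X}{\log Z}\right)^{1-\kappa}.
$$
\end{lemma}

\begin{proof}
We view $\cM$ as a tree, in which the parent of $m>1$ is obtained by removing its
largest prime factor. If $m\ell$ is a child of $m$, then
\begin{equation}
\label{eq:child}
\ell>\max\{Z,m/Z\}\ge m^{1/2}.
\end{equation}
In particular, if $m\in\cM$ has $s\ge1$ prime factors, then
$\log m\ge(3/2)^{s-1}\log Z$.

Put $\lambda=1-\kappa$ and $w(m)=m^{-1}(\log m)^{-\lambda}$ for $m>1$. Let
$m\in\cM$ have $s\ge1$ prime factors, and write $L=\log m$. By the Mertens
formula and partial summation,
$$
\sum_{\ell>m}\frac1{\ell(\log m\ell)^\lambda}
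=\int_L^\infty\frac{dv}{v(L+v)^\lambda}+O(L^{-\lambda-1})
=L^{-\lambda}+O(L^{-\lambda-1}),
$$
where we have substituted $v=L(1-u)/u$ and used~\eqref{eq:kappa}. The logarithm
of $\max\{Z,m/Z\}$ is at least $\max\{L/2,L-\log Z\}$, so the Mertens formula
also gives
$$
\sum_{\max\{Z,m/Z\}<\ell\le m}\frac1{\ell(\log m\ell)^\lambda}
\ll L^{-\lambda-1}\log Z .
$$
Hence, for an absolute constant $C$, the sum of $w$ over the children of $m$ is
at most $\left(1+C(2/3)^s\right)w(m)$.

The product of the factors $1+C(2/3)^s$ converges. Consider a finite subset of
$\cM\setminus\{1\}$ in which no element is a descendant of another. Repeatedly
replacing the elements with the most prime factors by their parents, we see that
the sum of $w$ over this subset is
$$
\ll\sum_{\ell>Z}w(\ell)\ll(\log Z)^{-\lambda}.
$$
By~\eqref{eq:child} this applies to $\cM\cap(T^{2/3},T]$ for any $T>1$. Therefore
$$
\sum_{m\in\cM,\ T^{2/3}<m\le T}\frac1m\ll\left(\frac{\log T}{\log Z}\right)^\lambda .
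$$
We sum this over $T=X^{(2/3)^j}$, $j=0,1,\ldots$, and add the term $m=1$.
\end{proof}

\begin{lemma}
\label{lem:fact}
Let $Q$ be sufficiently large and $(\log Q)^{-1/2}\le\eta\le1/1200$. Then all but
$O(\eta^\kappa Q)$ integers $q\in[Q,2Q]$ satisfy $\tau(q)\le(\log Q)^{5/4}$ and
can be written as $q=q_1d_1\cdots d_5$, where $q_1$ is square-free and relatively
prime to $d_1\cdots d_5$, and where $D=\max\{d_1,\ldots,d_5\}$ satisfies
$$
D\le Q^{1/75}\mand d_1\cdots d_5\ge D^2Q^{16\eta}.
$$
\end{lemma}

\begin{proof}
Put $Z=Q^{16\eta}$ and $Y=Q^{1/75}$, so that $Z\le Y$. Since
$\sum_{q\le2Q}\tau(q)\ll Q\log Q$, the condition on $\tau(q)$ fails for
$O(Q(\log Q)^{-1/4})$ values of $q$. The square-full part of $q$ exceeds $Z$ for
$O(QZ^{-1/2})$ values of $q$. Both quantities are $O(\eta^\kappa Q)$, and we
discard these integers.

For each remaining $q$, let $\ell_1<\cdots<\ell_s$ be its prime factors in
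$(Z,Y]$, and let $m$ be their product. Each of them divides $q$ exactly once, so
$q/m$ has no prime factor in $(Z,Y]$.

Suppose that $m\in\cM$. Then $m\le Y^3$, and in particular $Q/m\ge Y$. By the
upper bound sieve~\cite[Theorem~2.2]{HR}, the number of $q$ giving rise to this
$m$ is
$$
\ll\frac Qm\prod_{Z<p\le Y}\left(1-\frac1p\right)\ll\frac{\eta Q}m .
$$
By Lemma~\ref{lem:lex} with $X=Y^3$, the total number of such $q$ is
$O(\eta Q\cdot\eta^{\kappa-1})=O(\eta^\kappa Q)$. We discard them as well.

We are left with the case $m\notin\cM$. Let $j$ be the least index with
$\ell_1\cdots\ell_{j-1}\ge Z\ell_j$. Clearly $j\ge3$. By minimality
$\ell_1\cdots\ell_{j-2}<Z\ell_{j-1}$, and as $\ell_1>Z$ we get
$\ell_2\cdots\ell_{j-2}<\ell_{j-1}$. We take
$$
d_1=\ell_j,\qquad d_2=\ell_{j-1},\qquad d_3=\ell_2\cdots\ell_{j-2},\qquad
d_4=\ell_1,
$$
with $d_3=1$ if $j=3$, and we let $d_5$ be the square-full part of $q$. Then
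$D=\ell_j\le Y$ and $d_1\cdots d_5\ge\ell_1\cdots\ell_j\ge D^2Z$, as required.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that
\begin{equation}
\label{eq:large}
q_0^{\varepsilon/8}\ge C\,2^{\omega(q_0)}\log q_0
\end{equation}
with a sufficiently large constant $C$, since otherwise the bound is trivial.
Replacing $M$ and $N$ with $\lfloor M\rfloor$ and $\lceil N\rceil$ changes the
sum by $O(1)$, which is admissible as $N\ge q_0^\varepsilon$. So we also assume
that $M$ and $N$ are integers, and write $\cI=\{M+1,\ldots,M+N\}$ and
$S=S_\chi(M,N)$.

We choose
$$
H=\lceil q_0^{\varepsilon/8}\rceil,\qquad r=\lceil4/\varepsilon\rceil,\qquad
A=\max\{1,\,D^{-1/2}q_0^{1/4}\}\,q_0^{\varepsilon/2}.
$$
Then $q_0^{\varepsilon/2}\le A\le\min\{N,q_0\}$, and by~\eqref{eq:range} we have
\begin{equation}
\label{eq:param}
ADH\ll Nq_0^{-3\varepsilon/8},\qquad AN\ge q_0^{1/2+3\varepsilon/2},\qquad
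H^r\ge q_0^{1/2}.
\end{equation}
Let $\cA$ be the set of all primes in $(A/2,A]$ which do not divide $q_0$.
From~\eqref{eq:large} and the Prime Number Theorem we obtain
\begin{equation}
\label{eq:rA}
r\le5/\varepsilon\ll\log q_0\mand\#\cA\gg A/\log q_0 .
\end{equation}
For $a\in\cA$ we denote by $\overline a$ the inverse of $a$ modulo $q_0$.

We first eliminate $\psi$. For $a\in\cA$ and $\vh\in\cH$, shifting $n$ by
$a\,\vd\cdot\vh$ changes $S$ by $O(ADH)$. Moreover,
$$
\xi(n+a\,\vd\cdot\vh)=\xi(a)\,\xi(n\overline a+\vd\cdot\vh).
$$
Averaging over $a$ and $\vh$, we get
$$
\frac{|S|}N\le\E_{a\in\cA}\,\E_{n\in\cI}
\left|\E_{\vh\in\cH}\xi(n\overline a+\vd\cdot\vh)\,\psi(n+a\,\vd\cdot\vh)\right|
+O\bigl(q_0^{-3\varepsilon/8}\bigr).
$$
We raise this to the power $K$ and use the H\"older inequality. Applying
Lemmas~\ref{lem:box} and~\ref{lem:split} for each pair $(a,n)$, and then changing
the order of averaging, we arrive at
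\begin{equation}
\label{eq:SV}
\left(\frac{|S|}N\right)^K\ll\E_{\vh,\vh'\in\cH}|V(\vh,\vh')|
+q_0^{-3\varepsilon/8},
\end{equation}
where
$$
V(\vh,\vh')=\E_{a\in\cA}\,\E_{n\in\cI}g_{\vh,\vh'}(n\overline a),\qquad
g_{\vh,\vh'}(x)=\prod_{I\subseteq\{1,\ldots,k\}}\cC^{\#I}\xi(x+\vd\cdot\vh^I).
$$
It is essential that the function $g_{\vh,\vh'}$ does not depend on $a$.

Since $|V(\vh,\vh')|\le1$, Lemma~\ref{lem:degen} shows that the pairs with
$G(\vh,\vh')>H$ contribute
\begin{equation}
\label{eq:bad}
O\bigl(Wq_0^{-\varepsilon/8}\bigr)
\end{equation}
to the average in~\eqref{eq:SV}.

We now fix a pair with $G(\vh,\vh')\le H$, and write $V=V(\vh,\vh')$ and
$g=g_{\vh,\vh'}$. For a residue class $x$ modulo $q_0$, let $\nu(x)$ be the
proportion of pairs $(a,n)\in\cA\times\cI$ with
$n\overline a\equiv x\pmod{q_0}$. Shifting $n$ by $ab$ and averaging over
$1\le b\le H$, we obtain
$$
V=\sum_{x\bmod q_0}\nu(x)U(x)+O\bigl(q_0^{-3\varepsilon/8}\bigr),
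\qquad U(x)=\frac1H\sum_{b=1}^Hg(x+b).
$$
As $\sum_x\nu(x)=1$, the H\"older inequality with exponents $r/(r-1)$, $2r$ and
$2r$ gives
$$
\left|\sum_x\nu(x)U(x)\right|^{2r}\le\sum_x\nu(x)^2\,\sum_x|U(x)|^{2r}.
$$
By Lemma~\ref{lem:ratios}, together with~\eqref{eq:param}, \eqref{eq:rA} and the
condition $\varepsilon\le1/3$,
$$
\sum_x\nu(x)^2\ll\frac1{N\#\cA}+\frac1{q_0}\ll q_0^{-1/2-3\varepsilon/2}\log q_0 .
$$
On the other hand, Lemma~\ref{lem:moment} with $t_1=\vd\cdot\vh$ and $B=H$,
together with~\eqref{eq:param}, yields
$$
\sum_x|U(x)|^{2r}\le(8rW^2)^{2r}\left(q_0H^{-r}+q_0^{1/2}H\right)
\le4(8rW^2)^{2r}q_0^{1/2+\varepsilon/8}.
$$
Therefore
$$
V\ll rW^2\left(q_0^{-11\varepsilon/8}\log q_0\right)^{1/(2r)}
+q_0^{-3\varepsilon/8}
\ll W^2q_0^{-\varepsilon^2/8}(\log q_0)^2,
$$
where we have used~\eqref{eq:rA} and
$11\varepsilon/(16r)\ge11\varepsilon^2/80>\varepsilon^2/8$.

Substituting this bound and~\eqref{eq:bad} in~\eqref{eq:SV}, we conclude that
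$$
\left(\frac{|S|}N\right)^K\ll W^2q_0^{-\varepsilon^2/8}(\log q_0)^2 .
$$
Since $K\ge2$, we have $(K+1)^{2/K}\le3$, and the theorem follows on taking $K$th
roots.

\subsection{Proof of Theorem~\ref{thm:aa}}

If $\eta>1/1200$, then all moduli may be declared exceptional. If $Q$ is bounded
or $\eta<(\log Q)^{-1/2}$, then the asserted bound is trivial. So we may apply
Lemma~\ref{lem:fact}, and it is enough to consider a modulus
$q=q_1d_1\cdots d_5$ with the properties given there.

We write $\chi=\chi_1\psi$, with characters $\chi_1$ modulo $q_1$ and $\psi$
modulo $d_1\cdots d_5$. Let $\chi_1$ be induced by the primitive character $\xi$
modulo $q_0$. Then $q_0\mid q_1$, so $q_0$ is square-free.

If $q_0\le Q^{1/3}$, then the conductor of $\chi$ is at most
$q_0D^5\le Q^{2/5}$. We remove the condition $\gcd(n,q)=1$ by M\"obius inversion
and apply the P\'olya--Vinogradov inequality~\cite[Theorem~12.5]{IwKow} to the
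primitive character inducing $\chi$. This gives
$$
S_\chi(M,N)\ll\tau(q)Q^{1/5}\log Q,
$$
which is more than sufficient.

Now let $q_0>Q^{1/3}$. From the identity
$$
\chi(n)=\xi(n)\psi(n)\sum_{e\mid\gcd(n,q_1)}\mu(e)
$$
we see that
\begin{equation}
\label{eq:Mob}
|S_\chi(M,N)|\le\sum_{e\mid q_1}|S_{\xi\psi}(M/e,N/e)| .
\end{equation}
Each term with $e>Q^\eta$ is trivially $O(NQ^{-\eta})$.

To treat the other terms, we define $\varepsilon$ by $q_0^\varepsilon=Q^\eta$.
As $Q^{1/3}<q_0\le q/2\le Q$, we have $\eta\le\varepsilon\le3\eta$. By
Lemma~\ref{lem:fact} we have $D^2q_0\le qQ^{-16\eta}$ and $D\le Q^{1/75}$, so that
$$
\max\{D,\,D^{1/2}q_0^{1/4}\}\le q^{1/4}Q^{-4\eta}.
$$
For $e\le Q^\eta$ we also have
$$
N/e\ge q^{1/4-\eta}Q^{-\eta}\ge q^{1/4}Q^{-3\eta}.
$$
Thus~\eqref{eq:range} holds with $N/e$ in place of $N$, and
Theorem~\ref{thm:main} with $k=5$ gives
$$
S_{\xi\psi}(M/e,N/e)\ll NQ^{-\eta\varepsilon/256}\,3^{\omega(q_0)}\log Q
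\le NQ^{-\eta^2/256}\tau(q)^2\log Q .
$$
There are at most $\tau(q)$ terms in~\eqref{eq:Mob}, and
$\tau(q)^3\le(\log Q)^{15/4}$. This completes the proof.

\subsection{Proof of Corollary~\ref{cor:smooth}}

We may assume that $\varepsilon\le2/3$. Put $D=yq^{\varepsilon/2}$. We multiply
together prime factors of $m$, counted with multiplicity, and start a new
product each time the current one exceeds $q^{\varepsilon/2}$. This gives
$m=d_1\cdots d_k$ with $d_i\le D$ and $1\le k\le2/\varepsilon+1$. The component
of $\chi$ modulo $q_0$ is primitive, and~\eqref{eq:range} holds with
$\varepsilon/2$ in place of $\varepsilon$. The result now follows from
Theorem~\ref{thm:main}, since $q_0\ge q^\varepsilon$ and
$3^{\omega(q_0)}\log q_0=q^{o(1)}$.

\section{Additional Results}

The character $\psi$ enters the proof of Theorem~\ref{thm:main} only through
the bound $|\psi|\le1$ and Lemma~\ref{lem:split}. So the same argument applies to
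other weights.

\begin{theorem}
\label{thm:mixed}
Under the conditions of Theorem~\ref{thm:main}, let $f_1,\ldots,f_k$ be functions
on $\Z$ such that $|f_i|\le1$ and $f_i$ has period $d_i$, and let $P$ be a real
polynomial of degree less than $k$. Then the bound of Theorem~\ref{thm:main} also
holds for the sum
$$
\sum_{M<n\le M+N}\chi(n)f_1(n)\cdots f_k(n)\exp(2\pi iP(n)).
$$
\end{theorem}

\begin{proof}
The value $f_i(n+a\,\vd\cdot\vh)$ does not depend on $h_i$. As a polynomial in
$\vh$, the expression $P(n+a\,\vd\cdot\vh)$ has degree less than $k$, so each of
its monomials omits one of $h_1,\ldots,h_k$. Hence Lemma~\ref{lem:split} remains
true with $\psi f_1\cdots f_k\exp(2\pi iP)$ in place of $\psi$, and the proof of
Theorem~\ref{thm:main} applies without change.
\end{proof}

Polynomials of any fixed degree can be treated by adding factors $d_i=1$.

Theorem~\ref{thm:aa} also allows us to represent residue classes by products of
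integers from arbitrary intervals of length below $q^{1/4}$.

\begin{cor}
\label{cor:prod}
Fix $\eta\in(0,1/4)$ and put $s=\lfloor256/\eta^2\rfloor+1$. If $Q$ is
sufficiently large, then all but $O(\eta^\kappa Q)$ integers $q\in[Q,2Q]$ have
the following property. For any intervals $\cI_1,\ldots,\cI_s$ of length at least
$q^{1/4-\eta}$ and any integer $c$ with $\gcd(c,q)=1$, the congruence
$$
n_1\cdots n_s\equiv c\pmod q,\qquad n_i\in\cI_i\quad(1\le i\le s),
$$
has a solution.
\end{cor}

\begin{proof}
We may assume that each interval has length $N=q^{1/4-\eta}$. It then contains
$N\varphi(q)/q+O(\tau(q))=Nq^{o(1)}$ integers relatively prime to $q$. We express
the number of solutions using the orthogonality of characters. The principal
character contributes $N^sq^{-1+o(1)}$. If $q$ is not exceptional in
Theorem~\ref{thm:aa}, the other characters contribute at most
$N^sq^{-s\eta^2/256+o(1)}$ in total. As $s\eta^2/256>1$, the number of solutions
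is positive.
\end{proof}

\section{Comments}

Suppose that $q$ is square-free and lexicographic. Then every factorisation as in
Theorem~\ref{thm:main} has $d_1\cdots d_k\le D^2$, and so~\eqref{eq:range} forces
$N>q^{1/4}$. This explains the appearance of $\kappa$ in Theorem~\ref{thm:aa}.
It also shows that a new idea is needed for primes and for products of two
primes. For a similar reason our method does not give a fixed $\eta>0$ together
with an exceptional set of density zero, since a positive proportion of integers
$q$ have a prime factor exceeding $q^{1-\eta}$.

We have not tried to optimise the constant $256$ or the power of the logarithm
in Theorem~\ref{thm:aa}. Finally, Lemma~\ref{lem:box} divides the exponent of the
saving by $2^k$. Our bounds are therefore of interest for $N$ near or below
$q^{1/4}$, and are not meant to replace the Burgess bound for longer sums.

\end{document}
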